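\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\na}{\nabla^{(a)}}

\begin{document}
\title{Spinning Equations in AP-Geometry:\\ Classification, Conservation Laws and Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahil proposed to extend the Papapetrou equations to Absolute Parallelism (AP) geometry by regarding the spin tensor as the commutator of the tangent of a path with its deviation vector. We find all equations of Papapetrou type compatible with this idea, for the three AP paths and for the one-parameter family containing them. Conservation of mass and spin at lowest order leaves only two axial vectors and one pseudoscalar free. Exact conservation in every AP-space is possible for the $(+)$ and $(-)$ paths and for no other member of the family. In particular it can fail for the $(0)$ path, however the coefficients are chosen. A nonlinear correction restores exact conservation for the whole family, and we give the resulting closed equations with their deviation equations. The standard Riemann--Cartan spinning equations are compatible with the commutator if and only if the torsion is totally skew.
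\end{abstract}

\section{Introduction}
The motion of a rotating object in a Riemannian space-time is described by the equations of Mathisson [1], Papapetrou [2] and Dixon [3], abbreviated MPD. They were extended to Riemann--Cartan geometry by Hojman [4] and by Yasskin and Stoeger [5], see also [6], and later to metric-affine geometry [7,8]. In these extensions an object without internal structure follows a geodesic. Deviation equations are known for spinning objects without torsion [9,10], and for general curves with torsion [11].

AP-geometry offers further trajectories. Wanas, Melek and Kahil [12] applied the Bazanski Lagrangian [13] to its $(+)$, $(0)$ and $(-)$ derivatives. They found three paths, whose torsion terms have the coefficients $a=1,\frac12,0$. Wanas [14] then allowed $a$ to be a free parameter. Non-geodesic paths of this kind have also been used in proposed tests of torsion [15,16].

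Kahil [17] attached spinning equations to the three paths by taking the spin tensor proportional to $U^\mu\Psi^\nu-U^\nu\Psi^\mu$, where $U$ is the tangent and $\Psi$ the deviation vector. Related Lagrangians for other theories appear in [18]. The equations of [17] contain derivatives of the velocity in directions transverse to the worldline. They therefore refer to a congruence and do not determine the motion of one object from its initial data. Their uniqueness and their conservation laws were not examined.

This leads to the following question. Which spinning equations are compatible with the commutator of path and deviation, and which of them keep the mass and the spin constant?

We answer it for all real $a$, allowing arbitrary tensor fields as coefficients. Theorem 1 lists all compatible equations that are linear in momentum and spin. Theorem 2 selects those with the conservation laws at lowest order. Theorem 3 shows that exact conservation in every AP-space is possible precisely for $a=0$ and $a=1$. Theorem 4 decides when the Riemann--Cartan equations belong to the list. Theorem 5 gives closed nonlinear equations with exact conservation laws for every $a$.

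Some of the ideas used are known. The shift of the reference worldline is a standard property of the MPD equations [19], and has been formulated as a gauge symmetry [20]. Kleinert [21] argued that orbital angular momentum and spin should couple to torsion in the same way. Multipoles can be formulated without a metric [22]. To our knowledge, the classification with torsion, the restriction $a\in\{0,1\}$ and the closed equations for $a\neq0$ are new.

Section 2 fixes the notation and recalls the Riemannian case. Section 3 contains the classification in AP-geometry. Section 4 gives the closed equations, their deviation equations and the Lagrangian formalism. Section 5 discusses the results and their limits.

\section{Motion in Riemannian Geometry}
\subsection{Notation and Geodesic Deviation}
Space-time is four-dimensional, with metric $\ip{\,}{\,}$ of signature $(+,-,-,-)$. All fields are smooth and all statements are local. The torsion and curvature of a connection $\nabla$ are
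$$T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.$$
The Levi-Civita connection is $D$, with curvature $\mathring R$.

We write $(X\wedge Y)^{\mu\nu}=X^\mu Y^\nu-X^\nu Y^\mu$. For bivectors we put $(S\cdot X)^\mu=S^{\mu\nu}X_\nu$ and $\ip{S}{S'}=\frac12S_{\mu\nu}S'^{\mu\nu}$. The vector $T(S)$ and the linear map $R(S)$ are defined by linearity from $T(X\wedge Y)=T(X,Y)$ and $R(X\wedge Y)=R(X,Y)$.

Consider a family of curves $x(s,\epsilon)$, with tangent $U=\partial_sx$ and deviation vector $\Psi=\partial_\epsilon x$. A dot denotes $\nabla_U$, and $\delta$ denotes $\nabla_\Psi$ at $\epsilon=0$. For any connection and any vector field $X$ along the family, the definitions give
\begin{equation}\label{comm}
\delta U=\dot\Psi+T(\Psi,U),\qquad \delta(\dot X)=(\delta X)^{\textstyle\cdot}+R(\Psi,U)X .
\end{equation}
For $\nabla=D$ and $\dot U=0$ these yield the geodesic deviation equation $\ddot\Psi=\mathring R(U,\Psi)U$.

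\subsection{Spin Tensor and Deviation Vector: The Riemannian Case}
The MPD equations for the momentum $P$ and the spin tensor $S$ are
\begin{equation}\label{mpd}
D_UP=-\mathring R(S)U,\qquad D_US=P\wedge U .
\end{equation}
A geodesic with $P=mU$ and $S=0$ is a solution. Displace it by $\epsilon\Psi$, with $\delta P=0$ and
\begin{equation}\label{sigma}
\delta S=\sigma:=m\,U\wedge\Psi .
\end{equation}
By (\ref{comm}), $\delta(D_UP)=-\mathring R(\sigma)U$ and $\delta(D_US)=mU\wedge\dot\Psi=\delta(P\wedge U)$. Thus the displaced curve, carrying the commutator (\ref{sigma}) as its spin, solves (\ref{mpd}) up to $O(\epsilon^2)$. This is the precise form of the relation that we extend to AP-geometry.

\section{Motion in AP-Geometry}
\subsection{The AP-Space and Its Paths}
An AP-space is given by a tetrad $\lambda_i$, $i=0,\dots,3$, and its metric is the one making the tetrad orthonormal. The contortion is defined by $D_X\lambda_i=-\gamma_X\lambda_i$. Each $\gamma_X$ is a skew linear map, and in components $(\gamma_XY)^\alpha=\gamma^\alpha{}_{\mu\nu}Y^\mu X^\nu$. We put $\Lambda^\alpha{}_{\mu\nu}=\gamma^\alpha{}_{\mu\nu}-\gamma^\alpha{}_{\nu\mu}$.

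The connections $\na=D+a\gamma$ are metric [14], and $\nabla^{(1)}\lambda_i=0$. Their autoparallels satisfy
\begin{equation}\label{path}
\frac{DU^\mu}{ds}=-a\,\Lambda_{\alpha\beta}{}^{\mu}\,U^\alpha U^\beta ,
\end{equation}
and will be called $a$-paths. The $(+)$, $(0)$ and $(-)$ paths of [12] are the cases $a=1,\frac12,0$.

If a connection $\nabla_X$ is replaced by $\nabla_X+H_X$, its curvature $R(X,Y)$ changes by
\begin{equation}\label{change}
(\nabla_XH)_Y-(\nabla_YH)_X+H_{T(X,Y)}+[H_X,H_Y].
\end{equation}
Apply this to $D+a\gamma$, and eliminate the derivatives of $\gamma$ by using the flatness of $\nabla^{(1)}$. The torsion and curvature of $\na$ are then
\begin{equation}\label{TR}
\begin{aligned}
T^{(a)}(X,Y)&=a(\gamma_XY-\gamma_YX),\\
R^{(a)}(X,Y)&=(1-a)\big(\mathring R(X,Y)-a[\gamma_X,\gamma_Y]\big).
\end{aligned}
\end{equation}
In components, $T^{(a)}(S)^\alpha=-\frac a2\Lambda^\alpha{}_{\mu\nu}S^{\mu\nu}$.

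\subsection{Spin Tensor and Deviation Vector: The AP Case}
A system is of \emph{Papapetrou type} if it has the form
\begin{equation}\label{gen}
\dot P=F(S,U),\qquad \dot S=P\wedge U+M(S,U).
\end{equation}
Here the dot refers to an arbitrary linear connection $\nabla$, which need not be metric. The force $F$ and the torque $M$ are arbitrary tensor fields, bilinear in their arguments.

A force bilinear in $P$ and $U$ can be absorbed into $\nabla$, and the use of a second connection for $S$ can be absorbed into $M$. Thus (\ref{gen}) allows any of the AP derivatives in either equation. The system determines $\nabla$, $F$ and $M$ uniquely.

We say that a system has the \emph{commutator property} for the $a$-paths if the following holds. Along each timelike $a$-path, with unit tangent $U$, there is a field of linear maps $N$ such that, for every vector field $\Psi$ along the path, the data
\begin{equation}\label{disp}
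P|_{\epsilon=0}=mU,\quad S|_{\epsilon=0}=0,\quad \partial_\epsilon x=\Psi,\quad \delta S=mU\wedge\Psi,\quad \delta P=mN\Psi
\end{equation}
solve the system up to $O(\epsilon^2)$. Since $N$ is free, no rule for transporting the momentum is assumed.

\begin{theorem}
A system of Papapetrou type has the commutator property for the $a$-paths if and only if $\nabla_XY=\na_XY+H(X,Y)$ with $H(X,Y)=-H(Y,X)$, and the system is
\begin{equation}\label{class}
\begin{aligned}
\dot P&=-R(S)U+b(U\wedge S),\\
\dot S&=\big(P-T(S)\big)\wedge U+c(U\wedge S).
\end{aligned}
\end{equation}
Here $T$ and $R$ belong to $\nabla$. The fields $b$ and $c$ are arbitrary linear maps from trivectors to vectors and to bivectors respectively.
\end{theorem}

\begin{proof}
At order $\epsilon^0$ the system requires $\nabla_UU=0$ on every timelike $a$-path. This means $H(U,U)=0$ for all timelike $U$, so $H$ is skew.

At order $\epsilon$, by (\ref{comm}), the first equation of (\ref{gen}) becomes
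$$m(N\Psi)^{\textstyle\cdot}=F(\sigma,U)+R(\sigma)U,\qquad \sigma=mU\wedge\Psi .$$
At a given point we may take $\Psi=0$ and $\dot\Psi$ arbitrary. Hence $N=0$, and the right-hand side vanishes for all $\Psi$. The second equation then becomes
$$mU\wedge\dot\Psi=mU\wedge\big(\dot\Psi+T(\Psi,U)\big)+M(\sigma,U),$$
that is, $M(\sigma,U)+T(\sigma)\wedge U=0$.

The property therefore holds exactly when $H$ is skew and the two bilinear maps
\begin{equation}\label{test}
F(S,U)+R(S)U,\qquad M(S,U)+T(S)\wedge U
\end{equation}
vanish for $S=U\wedge\Psi$. This is required for timelike $U$, and then holds for all $U$ because it is a homogeneous polynomial identity.

Let $E$ be either of the maps (\ref{test}). The trilinear map $E(X\wedge Y,U)$ is skew in $X,Y$. It vanishes for $X=U$ if and only if it is alternating, that is, if and only if $E(S,U)$ is a linear function of $U\wedge S$.
\end{proof}

Only the values of $\Psi$ and $\dot\Psi$ at one point were used. The theorem is therefore unchanged if $\Psi$ is required to solve the path deviation equation, as in [17].

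We call (\ref{class}) with $H=b=c=0$ the \emph{minimal system}. For $a=0$ it is (\ref{mpd}).

\subsection{Conservation of Mass and Spin}
A system with the commutator property will be called \emph{conservative} if it satisfies two conditions, both of which hold for the MPD equations:
\begin{itemize}
\item[(C1)] $\ip PP$ is constant, up to $O(\epsilon^2)$, along each displaced path (\ref{disp}).
\item[(C2)] $\ip PP$ and $\ip SS$ are constant along the solutions with $P$ timelike, $S$ sufficiently small, and $S\cdot P=0$ (the Tulczyjew centre-of-mass condition).
\end{itemize}
We say that (C2) holds \emph{at lowest order} if the derivatives of $\ip PP$ and $\ip SS$ along these solutions are $O(S^2)$ and $O(S^3)$ respectively.

Let $\vol$ be a unit four-vector, that is, a unit element of the fourth exterior power of the tangent space. The dual $*W$ of a trivector $W$ is the vector defined by $\ip{*W}{Z}\,\vol=Z\wedge W$. Let $\star$ be the Hodge operator on bivectors, so that $\star^2=-1$. We fix its sign by
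\begin{equation}\label{hodge}
*\big(P\wedge\star(P\wedge y)\big)=\ip PP\,y-\ip Py\,P .
\end{equation}
For unit timelike $P$, the bivectors with $S\cdot P=0$ are exactly $S=\star(P\wedge w)$ with $w\perp P$. The vector $w=*(P\wedge S)$ is the spin vector.

\begin{theorem}
The system (\ref{class}) satisfies (C1), and (C2) at lowest order, if and only if $\ip{H(X,Y)}{Z}$ is totally skew and
\begin{equation}\label{bc}
b(W)=\mu\,{*W},\qquad c(W)=A\wedge *W
\end{equation}
for a function $\mu$ and a vector field $A$. If it is conservative, then in addition
\begin{equation}\label{obs}
\big\langle R(S)P-\mu w,\;T(S)+\ip AP\,w\big\rangle=0
\end{equation}
for every unit timelike $P$ and every $S$ with $S\cdot P=0$.
\end{theorem}

\begin{proof}
On a displaced path $\delta P=0$, so $\partial_\epsilon\ip PP=-2m^2\ip{H(\Psi,U)}{U}$. This is constant in $s$ for all $\Psi$ only if it vanishes. Thus (C1) says that $H$ is totally skew. The connection $\nabla$ is then metric, and we assume this from now on.

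Put $Q=P-T(S)$. The condition $S\cdot P=0$ is preserved if and only if
\begin{equation}\label{pres}
\ip UP\,Q-\ip QP\,U+c(U\wedge S)\cdot P+S\cdot\dot P=0 .
\end{equation}
The left-hand side is linear in $U$ and orthogonal to $P$. For $S=0$ it equals $-\ip PP\,U_\perp$, where $\perp$ denotes the projection orthogonal to $P$. So for small $S$, equation (\ref{pres}) determines $U$ smoothly once $\ip UP$ is fixed, and a solution passes through each such $(x,P,S)$. By rescaling $(P,S)$ and $s$ we may take $\ip PP=\ip UP=1$ at the point considered. Then $U=P+O(S)$.

Regard $b$ and $c$ as functions of the vector $*W$. Since $R(S)$ is skew and $\ip{S}{P\wedge X}=0$ for all $X$,
$$\ip{P}{\dot P}=\ip{P}{b(w)}+O(S^2),\qquad \ip{S}{\dot S}=\ip{S}{c(w)}+O(S^3).$$
Fix a spacelike $w$. The timelike vectors $P\perp w$ span $w^\perp$. The first leading term therefore vanishes identically if and only if $b(w)$ is parallel to $w$ for all spacelike $w$. This means $b(w)=\mu w$.

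The second leading term vanishes if and only if $P\wedge w\wedge c(w)=0$. If this holds for all $P\in w^\perp$, then it holds for all $P$, since it is trivial for $P=w$. Hence $w\wedge c(w)=0$ for spacelike $w$, and so for all $w$. The trilinear map $X\wedge Y\wedge c(w)$ is then alternating. It therefore equals $X\wedge Y\wedge A\wedge w$ for some vector $A$, which gives $c(w)=A\wedge w$. Conversely, this $c$ makes the term vanish. The first statement is proved.

Now write $U=P+v+O(S^2)$, with $v\perp P$ linear in $S$. Equations (\ref{bc}) and (\ref{pres}) give
$$v=-T(S)_\perp-\ip AP\,w .$$
Since $\ip{P}{*(v\wedge S)}=-\ip vw$, we obtain
$$\ip{P}{\dot P}=\ip{R(S)P-\mu w}{v}+O(S^3).$$
The vector $R(S)P-\mu w$ is orthogonal to $P$, so the projection in $v$ may be dropped. The vanishing of the quadratic term is (\ref{obs}).
\end{proof}

The remaining freedom consists of the pseudoscalar $\mu$, the axial vector $A$, and the axial vector dual to $H$. The derivatives of $H$ also enter (\ref{obs}), through $R$. The next theorem shows that all this freedom is not enough.

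\begin{theorem}
(i) For $a=0$ and $a=1$ the minimal system is conservative in every AP-space.

(ii) Let $a\neq0,1$, and take any metric whose Weyl tensor is nonzero at a point $x_0$. This metric has a tetrad near $x_0$ for which no system of Papapetrou type with the commutator property for the $a$-paths is conservative.
\end{theorem}

\begin{proof}
(i) Condition (C1) holds by Theorem 2. For $a=0$, (C2) is the classical property of the MPD equations; it is also contained in Theorem 5 below. For $a=1$ we have $R=0$, so $\dot P=0$. Equation (\ref{pres}) then makes $U$ parallel to $Q$, so $\dot S=Q\wedge U=0$.

(ii) We construct the tetrad, continue (\ref{obs}) to complex null momenta, and derive a contradiction there.

\emph{The tetrad.} At $x_0$ choose a null basis $k,n,e,\bar e$, with $k,n$ real, $\ip kn=1$, $\ip{e}{\bar e}=-1$, and all other products zero. The quantity $\ip{\mathring R(\bar e,k)\bar e}{k}$ is the Weyl scalar that vanishes exactly when $k$ is a principal null direction. There are at most four such directions, so we may assume
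\begin{equation}\label{weyl}
\ip{\mathring R(\bar e,k)\bar e}{k}\neq0 .
\end{equation}
A local Lorentz transformation equal to the identity at $x_0$ changes $\gamma$ there by its first derivatives, which are arbitrary. Hence there is a tetrad such that, at $x_0$,
$$\gamma_XY=\ip kX\big(\ip uY\,k-\ip kY\,u\big),\qquad u=e+\bar e .$$
All the maps $\gamma_X$ are multiples of one map, so they commute. By (\ref{TR}), at $x_0$,
\begin{equation}\label{ex}
T^{(a)}(X,Y)=a\big(\ip kX\ip uY-\ip kY\ip uX\big)k,\qquad R^{(a)}=(1-a)\mathring R .
\end{equation}

\emph{The complex identity.} Suppose that a conservative system exists. Its torsion is $T=T^{(a)}+2H$. Since $H$ is totally skew, $\ip{H(X,Y)}{Z}=\ip{\star(X\wedge Y)}{Z\wedge B}$ for some vector $B$.

Substitute $S=\star(P\wedge y)$ in (\ref{obs}), with $y$ arbitrary, and use (\ref{hodge}). The first factor is orthogonal to $P$, so $w$ may be replaced by $y$ in the second. This gives
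\begin{equation}\label{poly}
\Big\langle R(S)P-\mu\big(\ip PP\,y-\ip Py\,P\big),\;T(S)+\ip AP\,y\Big\rangle=0 .
\end{equation}
The left-hand side is a polynomial in $P$ and $y$, homogeneous in $P$. It therefore vanishes for all complex $P$ and $y$. We take
$$P=\bar e+zn,\qquad y=k+ze,\qquad z\in\mathbb C .$$
These vectors span a totally null plane, which is its own orthogonal complement. Hence $\star(P\wedge y)=\eta\,P\wedge y$ with $\eta=\pm i$, and $\eta$ is independent of $z$ by continuity. It follows from this and (\ref{ex}) that
\begin{equation}\label{Hnull}
H(P,y)=\eta\big(\ip yB\,P-\ip PB\,y\big),\qquad T^{(a)}(P,y)=-az^2k .
\end{equation}
Put $\rho(z)=\ip{R(P,y)P}{y}$ and $C=\eta^{-1}A-2\eta B$. The $\mu$-term in (\ref{poly}) vanishes, and $\ip{R(P,y)P}{P}=0$. Thus (\ref{poly}) becomes
\begin{equation}\label{contra}
\ip{C}{\bar e+zn}\,\rho(z)=az^2\ip{R(P,y)P}{k}=az^2\big(\rho(0)+O(z)\big).
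\end{equation}

\emph{The value $\rho(0)$.} Apply (\ref{change}) to $\na+H$ with $X=\bar e$ and $Y=k$. Let it act on $X$, and take the product with $Y$. The two derivative terms vanish, because they are three-forms with a repeated argument. The third term vanishes because $T^{(a)}(\bar e,k)=0$. The commutator gives $\ip{H(\bar e,k)}{H(\bar e,k)}$, which is zero by (\ref{Hnull}). So $\rho(0)$ does not depend on $H$, and (\ref{weyl}) and (\ref{ex}) give
$$\rho(0)=(1-a)\ip{\mathring R(\bar e,k)\bar e}{k}\neq0 .$$
Dividing (\ref{contra}) by $\rho(z)$ near $z=0$, we find $\ip{C}{\bar e}+z\ip Cn=az^2+O(z^3)$. This is impossible for $a\neq0$.
\end{proof}

\subsection{Comparison with the Riemann--Cartan Equations}
Let the spin of an object be coupled to a metric connection $D+K$. Define $q(Z,X\wedge Y)=\ip{K_ZX}{Y}$, and define the vector $q(S)$ by $\ip{q(S)}{Z}=q(Z,S)$. The standard equations [4--6], written in terms of $D$ as in equations (32) and (35) of [8], read in our conventions
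\begin{equation}\label{rc}
\begin{aligned}
\big\langle D_U\big(P+q(S)\big),Z\big\rangle&=-\ip{\mathring R(S)U}{Z}+(D_Zq)(U,S),\\
D_US+K_US&=P\wedge U .
\end{aligned}
\end{equation}
Here $K_U(X\wedge Y)=K_UX\wedge Y+X\wedge K_UY$. The spinless solutions are geodesics, so the relevant paths are those with $a=0$.

\begin{theorem}
The equations (\ref{rc}) have the commutator property if and only if $K$, or equivalently the torsion, is totally skew. For the teleparallel coupling $K=\gamma$, this happens exactly when the tetrad is locally a left-invariant frame on a Lie group with a bi-invariant Lorentzian metric. The possible groups are $\mathbb R^4$, $\mathbb R\times SU(2)$, $\mathbb R\times SL(2,\mathbb R)$ and the Nappi--Witten group.
\end{theorem}

\begin{proof}
Replacing $P$ by $P+q(S)$ changes only $N$ in (\ref{disp}), so it does not affect the property. In the new variable, (\ref{rc}) has the form (\ref{gen}) with $\nabla=D$. For $S=U\wedge\Psi$, the two maps (\ref{test}) take the values
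$$Z\mapsto(D_Zq)(U,U\wedge\Psi),\qquad -K_UU\wedge\Psi-U\wedge K_U\Psi-q(U\wedge\Psi)\wedge U .$$
If the second vanishes, its exterior product with $U$ gives $U\wedge K_UU\wedge\Psi=0$ for all $\Psi$. So $K_UU$ is parallel to the timelike vector $U$. It is also orthogonal to $U$, hence zero, and $K$ is totally skew. Conversely, for totally skew $K$ we have $q(U\wedge\Psi)=K_U\Psi$, and both expressions vanish.

The second statement now follows from the four-dimensional case of a result of Cartan and Schouten [23], which we verify. Let $\nabla^{(1)}$ have totally skew torsion $T$, with dual vector $B$, so that $T(B,\cdot)=0$. The first Bianchi identity of this flat connection is
$$\sum_{\mathrm{cyc}(X,Y,Z)}\Big(\ip{(\nabla^{(1)}_XT)(Y,Z)}{W}+\ip{T(X,Y)}{T(Z,W)}\Big)=0 .$$
The sum of the quadratic terms is alternating in all four arguments and vanishes for $W=B$, so it is zero. Setting $W=X$ then shows that $\nabla^{(1)}T$ is alternating. The three remaining terms are therefore equal, and $\nabla^{(1)}T=0$.

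Thus $[\lambda_i,\lambda_j]=-T(\lambda_i,\lambda_j)$ has constant, totally skew coefficients. The four groups correspond to $B$ zero, timelike, spacelike and null. Conversely, a bi-invariant metric has totally skew structure constants.
\end{proof}

\section{Spinning and Spinning Deviation Equations in AP-Geometry}
\subsection{Closed Spinning Equations}
By Theorem 3, for $a\neq0,1$ exact conservation in all AP-spaces requires terms outside the class (\ref{gen}). From now on $\nabla=\na$, and $T$ and $R$ are given by (\ref{TR}). For a constant $m>0$ we take
\begin{equation}\label{closed}
U=V-\frac1m\,T(S),\qquad \dot P=-R(S)V,\qquad \dot S=P\wedge V ,
\end{equation}
where the first equation defines $V$. The right-hand sides for $\dot P$ and $\dot S$ differ from those of the minimal system by $-R(S)T(S)/m$ and $T(S)\wedge(U-P/m)$. Both terms are $O(\epsilon^2)$ on (\ref{disp}). Hence (\ref{closed}) has the commutator property and satisfies (C1).

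As in [17], we distinguish the case in which the momentum is proportional to the velocity $V$ from the case in which it need not be.

\begin{theorem}
For every $a$ and every AP-space, each of the following choices turns (\ref{closed}) into a closed system of ordinary differential equations that conserves $\ip PP=m^2$ and $\ip SS$ exactly.

(i) The case $P=mV$.

(ii) The case $S\cdot P=0$, with the parameter fixed by $\ip PV=m$. Define the linear map $G$ by $GX=S\cdot R(S)X$, and put $\kappa=\frac12\operatorname{tr}G$. Wherever $m^2+\kappa\neq0$,
\begin{equation}\label{vel}
mV=P-\frac{GP}{m^2+\kappa}.
\end{equation}
\end{theorem}

\begin{proof}
In case (i), $\dot S=0$ and $m\dot P=-R(S)P$. Both norms are constant, because $\nabla$ is metric and $R(S)$ is skew.

In case (ii), when $\ip PP=m^2$ and $\ip PV=m$, the derivative of $S\cdot P$ vanishes if and only if
\begin{equation}\label{lin}
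(m^2+G)V=mP .
\end{equation}
We solve this as in the Riemannian case [24]. Since $S\cdot P=0$, the bivector $S$ is simple, say $S=X\wedge Y$. For a skew map $E$, direct expansion gives $S\cdot E(S\cdot Z)=\ip{Y}{EX}\,S\cdot Z$, while the trace of $Z\mapsto S\cdot EZ$ is $2\ip{Y}{EX}$. Hence $G^2=\kappa G$, and (\ref{vel}) is the unique solution of (\ref{lin}). It satisfies $\ip PV=m$, because the image of $G$ is orthogonal to $P$.

Using (\ref{lin}) and the skewness of $R(S)$ and of $S$, we get
$$-m\ip{P}{\dot P}=m^2\ip{V}{R(S)V}+\ip{S\cdot R(S)V}{R(S)V}=0 .$$
Also $\ip{S}{\dot S}=\ip{S}{P\wedge V}=0$. So the vector field defined by (\ref{closed}) and (\ref{vel}) is tangent to the manifold $\ip PP=m^2$, $S\cdot P=0$, and it preserves $\ip SS$.
\end{proof}

In case (i), differentiating the first equation of (\ref{closed}) gives
\begin{equation}\label{short}
m\frac{\nabla U^\alpha}{ds}=-\frac12R^\alpha{}_{\beta\mu\nu}V^\beta S^{\mu\nu}+\frac a2\,U^\beta\big(\nabla_\beta\Lambda^\alpha{}_{\mu\nu}\big)S^{\mu\nu}.
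\end{equation}
This is the counterpart of the short Papapetrou equation. The torsion acts through its derivative along the worldline, and no transverse derivative of the velocity occurs.

\subsection{Spinning Deviation Equations}
Take a family of solutions of (\ref{closed}) with the same $m$. Put $\pi=\delta P$, $\Sigma=\delta S$ and $\nu=\delta V$. Applying $\delta$ to (\ref{closed}) and using (\ref{comm}), we obtain
\begin{equation}\label{dev}
\begin{aligned}
\dot\Psi&=\nu-T(\Psi,U)-\tfrac1m\big[(\nabla_\Psi T)(S)+T(\Sigma)\big],\\
\dot\pi&=R(U,\Psi)P-(\nabla_\Psi R)(S)V-R(\Sigma)V-R(S)\nu,\\
\dot\Sigma&=R(U,\Psi)S+\pi\wedge V+P\wedge\nu ,
\end{aligned}
\end{equation}
where $R(U,\Psi)$ acts on both indices of $S$. In case (i), $\nu=\pi/m$. In case (ii), the variation of (\ref{lin}) determines $\nu$:
$$(m^2+G)\nu=m\pi-\Sigma\cdot R(S)V-S\cdot\big[R(\Sigma)+(\nabla_\Psi R)(S)\big]V .$$
The initial data obey $\ip P\pi=0$, and in case (ii) also $\Sigma\cdot P+S\cdot\pi=0$. These constraints are preserved, since they are variations of preserved constraints. The system (\ref{dev}) is closed, and it contains no expansion in the spin.

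\subsection{The Equations for the Three Derivatives}
\subsubsection*{(i) The $(+)$ derivative}
Here $a=1$ and $R=0$. In both cases of Theorem 5, $V=P/m$ and the tetrad components $P^i$ and $S^{ij}$ are constant. The whole system reduces to
\begin{equation}\label{plus}
m\frac{dx}{ds}=P^i\lambda_i+\frac12S^{ij}\,[\lambda_i,\lambda_j].
\end{equation}
The momentum multiplies the vectors of the tetrad, and the spin multiplies their commutators.

Let $\varphi_s$ be the flow defined by (\ref{plus}). The components $\pi^i$ and $\Sigma^{ij}$ are also constant, and variation of constants solves the deviation equations:
$$\Psi(s)=(\varphi_s)_*\Psi(0)+\frac1m\int_0^s(\varphi_{s-r})_*\Big(\pi^i\lambda_i+\tfrac12\Sigma^{ij}[\lambda_i,\lambda_j]\Big)_{x(r)}\,dr .$$

As an example, take the tetrad $\partial_t,\ f(t)^{-1}\partial_x,\ \partial_y,\ \partial_z$. Its only nonzero commutator is $[\lambda_0,\lambda_1]=(1/f)'\,\partial_x$. The coordinates $t,y,z$ are linear in $s$, and
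$$x(t)-x(t_0)=\frac{P^1}{P^0}\int_{t_0}^t\frac{dt'}{f(t')}+\frac{S^{01}}{P^0}\Big(\frac1{f(t)}-\frac1{f(t_0)}\Big).$$
The last term is the exact drift away from the $(+)$ path with the same initial point and momentum.

\subsubsection*{(ii) The $(0)$ derivative}
Here $a=\frac12$, so that
$$U^\alpha=V^\alpha+\frac1{4m}\Lambda^\alpha{}_{\mu\nu}S^{\mu\nu},\qquad R(X,Y)=\frac12\mathring R(X,Y)-\frac14[\gamma_X,\gamma_Y].$$
Curvature and torsion act together. By Theorem 3, equations (\ref{closed}) cannot be replaced in all AP-spaces by a conservative system of Papapetrou type.

\subsubsection*{(iii) The $(-)$ derivative}
Here $a=0$. Equations (\ref{closed}) are the MPD equations, and (\ref{dev}) are their known deviation equations [9].

\subsection{Lagrangian Formalism}
With $V=U+T(S)/m$, consider the Lagrangian of Bazanski type
\begin{equation}
L=\ip{P}{\dot\Psi}+\ip{S}{\dot\Phi}-\ip{R(S)V}{\Psi}+\ip{P\wedge V}{\Phi}.
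\end{equation}
Variation of the vector $\Psi$ and the bivector $\Phi$ gives (\ref{closed}). In Riemannian geometry, variation of the curve then gives the deviation equation [10,13]. With torsion this step fails already at zero spin, unless $T$ is totally skew.

To see this, take $L=\ip{U}{\dot\Psi}$, which equals $-\ip{\dot U}{\Psi}$ up to a total derivative. By (\ref{comm}), the path deviation equation is $J\Psi=0$, where
$$JZ=\ddot Z+\big(T(Z,U)\big)^{\textstyle\cdot}+R(Z,U)U .$$
Varying a path by $Z$ changes the action by $-\int\ip{JZ}{\Psi}\,ds$. The resulting equation is therefore the adjoint one, $J^\dagger\Psi=0$.

Both operators have leading term $\ddot\Psi$, so they have the same solutions only if their coefficients agree. The coefficients of $\dot\Psi$ are $T(\cdot,U)$ and $-T(\cdot,U)^\dagger$. They agree on all timelike paths if and only if $T$ is totally skew. In that case $\dot U=D_UU$, and the Riemannian result applies. This is why we obtained (\ref{dev}) by direct variation of the equations.

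\section{Discussion and Concluding Remarks}
The relation between the spin tensor and the deviation vector proposed in [17] determines the spinning equations almost completely. A commutator $S=mU\wedge\Psi$ has $U\wedge S=0$, so it carries no intrinsic spin. Nevertheless, linearity and the lowest-order conservation laws fix the coupling of intrinsic spin up to two axial vectors and one pseudoscalar.

The three AP paths are not on the same footing. The $(-)$ path carries the MPD equations, and the $(+)$ path carries the flow (\ref{plus}). For the $(0)$ path, and for every other value of $a$, there are AP-spaces with no conservative system of Papapetrou type, and nonlinear equations such as (\ref{closed}) are needed. This bears on the interpretation of the spin tensors of the $(0)$ and $(-)$ paths, which was left open in [17].

Theorem 4 shows that in the Riemann--Cartan equations a single tensor can represent both intrinsic spin and the moment of a displacement only when the coupling is to axial torsion. This is the coupling of Dirac particles in the theory of Hayashi and Shirafuji [25]. Since spinless matter follows geodesics in that theory, it belongs to $a=0$ in our classification. Theories that keep orbital and intrinsic angular momentum as two separate tensors [5,7] are not restricted by the theorem.

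The results have three limits. Theorem 3(ii) exhibits a tetrad for each metric that is not conformally flat; it does not exclude conservative systems for other tetrads. The commutator property is a first-order condition, so we do not claim that the nonlinear terms of (\ref{closed}) are unique. Finally, for $a\neq0$ the equations are geometric consequences of the path hypothesis (\ref{path}). Deriving them from a field theory remains open.

\section*{References}
{[1]} M. Mathisson, Acta Phys. Polon. {\bf 6}, 163 (1937).\\
{[2]} A. Papapetrou, Proc. R. Soc. Lond. A {\bf 209}, 248 (1951).\\
{[3]} W. G. Dixon, Proc. R. Soc. Lond. A {\bf 314}, 499 (1970).\\
{[4]} S. Hojman, Phys. Rev. D {\bf 18}, 2741 (1978).\\
{[5]} P. B. Yasskin and W. R. Stoeger, Phys. Rev. D {\bf 21}, 2081 (1980).\\
{[6]} M. Leclerc, Class. Quantum Grav. {\bf 22}, 3203 (2005); gr-qc/0505021.\\
{[7]} D. Puetzfeld and Yu. N. Obukhov, Phys. Rev. D {\bf 90}, 084034 (2014).\\
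{[8]} D. Iosifidis and F. W. Hehl, \emph{Motion of test particles in spacetimes with torsion and nonmetricity}, arXiv:2310.15595.\\
{[9]} M. Mohseni, Phys. Lett. B {\bf 587}, 133 (2004); gr-qc/0403055.\\
{[10]} M. Mohseni, \emph{Lagrangian description of world-line deviations}, arXiv:0710.0239.\\
{[11]} D. Puetzfeld and Yu. N. Obukhov, \emph{Deviation equation in Riemann-Cartan spacetime}, arXiv:1804.11106.\\
{[12]} M. I. Wanas, M. Melek and M. E. Kahil, Astrophys. Space Sci. {\bf 228}, 273 (1995); gr-qc/0207113.\\
{[13]} S. L. Bazanski, J. Math. Phys. {\bf 30}, 1018 (1989).\\
{[14]} M. I. Wanas, Astrophys. Space Sci. {\bf 258}, 237 (1998); gr-qc/9904019.\\
{[15]} Y. Mao, M. Tegmark, A. H. Guth and S. Cabi, Phys. Rev. D {\bf 76}, 104029 (2007); gr-qc/0608121.\\
{[16]} R. March, G. Bellettini, R. Tauraso and S. Dell'Agnello, Phys. Rev. D {\bf 83}, 104008 (2011); arXiv:1101.2789.\\
{[17]} M. E. Kahil, \emph{The spinning equations of motion for objects in AP-geometry}, arXiv:1802.04058.\\
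{[18]} M. E. Kahil, arXiv:1701.04136 and arXiv:1908.06501.\\
{[19]} L. F. Costa and J. Nat\'ario, Fund. Theor. Phys. {\bf 179}, 215 (2015).\\
{[20]} J. Steinhoff, \emph{Spin gauge symmetry in the action principle for classical relativistic particles}, arXiv:1501.04951.\\
{[21]} H. Kleinert, \emph{Universality principle for orbital angular momentum and spin in gravity with torsion}, gr-qc/9807021.\\
{[22]} J. Gratus, P. Pinto and S. Talaganis, \emph{The distributional stress-energy quadrupole}, arXiv:2005.02688.\\
{[23]} \'E. Cartan and J. A. Schouten, Proc. Kon. Akad. Wet. Amsterdam {\bf 29}, 933 (1926); for indefinite metrics see J. A. Wolf, J. Diff. Geom. {\bf 6}, 317 (1972).\\
{[24]} J. Ehlers and E. Rudolph, Gen. Rel. Grav. {\bf 8}, 197 (1977).\\
{[25]} K. Hayashi and T. Shirafuji, Phys. Rev. D {\bf 19}, 3524 (1979).

\end{document}
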